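\documentclass[10pt]{article}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage{times}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of quantum diffusion for one-dimensional Gaussian band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
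\maketitle

\begin{abstract}
Dubova and Yang proved quantum diffusion for the resolvent of $N\times N$ Gaussian band matrices of width $W\gg N^{8/11}$. We give a short, self-contained proof, which yields a smaller error under the weaker assumption $W\gg N^{5/7}$. We keep their flow, and we control both its drift and its martingale part by one deterministic lemma on a product of three resolvents. The argument uses no graphical expansion, no hierarchy of resolvent loops, no spatial decay and no estimate on individual resolvent entries. The local law and delocalization follow afterwards.
\end{abstract}

\section{Introduction}
Wigner \cite{W55} proposed large matrices with independent entries as models for complicated quantum Hamiltonians. Such matrices have no geometry: all sites are coupled, and eigenvectors spread over all of them. In the Anderson model \cite{A58}, only neighboring sites are coupled, and disorder can trap the eigenvectors.

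\emph{Random band matrices} interpolate between the two. In one dimension, they are $N\times N$ Hermitian matrices $H$ whose entries $H_{xy}$ are independent up to symmetry and vanish unless $x$ and $y$ are within distance of order $W$. Numerics \cite{CMI90} and supersymmetric calculations \cite{FM91} led to the following prediction for the bulk of the spectrum.
\begin{itemize}
\item For $W\gg N^{1/2}$, eigenvectors are extended and local eigenvalue statistics are those of Wigner matrices.
\item For $W\ll N^{1/2}$, eigenvectors are localized and local eigenvalue statistics are Poisson.
\end{itemize}

Delocalization, in forms of varying strength, was obtained for $W\gg N^{a}$ with $a=6/7$ in \cite{EK11}, $a=4/5$ in \cite{EKYY}, $a=7/9$ in \cite{HM}, and $a=3/4$ in \cite{BYY,YY21}. Dubova and Yang \cite{DY} brought the flow method of von Soosten and Warzel \cite{vSW} to the problem and reached $a=8/11$. Their main theorem is \emph{quantum diffusion}: local averages of $|(H-z)^{-1}_{xy}|^{2}$ are close to the Green's function of a random walk. Yau and Yin \cite{YY25} then reached $a=1/2$ for a block model. General variance profiles were treated by Erd\H{o}s and Riabov \cite{ER} and by Fan, Yang and Yin \cite{FYY25,FYY26}. The proofs in \cite{YY25,ER} follow products of many resolvents along the flow, together with their deterministic approximations and their spatial decay. For the localized side we refer to \cite{D25,FZ}, and for the critical window to \cite{GR}.

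The purpose of this paper is to prove the theorem of \cite{DY}, for all the variance profiles considered there, by an elementary argument. The argument works for $W\gg N^{5/7}$ and lowers the error from $W^{-7/4}\eta^{-3/2}$ to $W^{-2}\eta^{-7/4}$, where $\eta=\im z$. It does not reach the optimal range or the optimal error of \cite{YY25,ER}. The contribution is the simplicity of the proof.

From \cite{DY} we take the flow, its Duhamel formula, and the crude bound on the quadratic term in that formula; all are rederived below. Most of the work in \cite{DY} concerns the two other terms. The martingale is split into four pieces, and the drift is treated by two rounds of graphical expansions and by high-moment estimates. Both steps need entrywise resolvent bounds, which are propagated by a second stopping time. We instead write the two terms as a single integral
\begin{align*}
\int\Tr\big[X_{s}\,(dH_{s}-\Delta_{s}ds)\big],\qquad X_{s}=G_{s}B_{s}G_{s}^{\ast}A_{s}G_{s}.
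\end{align*}
Here $G_{s}$ is the resolvent, $\Delta_{s}$ is a small diagonal matrix, and the Duhamel propagator has been absorbed into non-negative diagonal matrices $A_{s},B_{s}$. The martingale is governed by the Hilbert--Schmidt norm of $X_{s}$, and the drift by its trace norm. H\"older's inequality and the Ward identity bound both norms by the same two-resolvent quantity that the Duhamel formula computes (Lemma \ref{lemma:key}). The estimate therefore closes. All that remains is a rough bound on $\Delta_{s}$, which follows from Gr\"onwall's inequality.

The closest relatives of this step come from work in higher dimensions, where delocalization is known by \cite{DYYY2,DYYY3}. The loop-contraction inequalities of \cite{DYYY3}, also used in \cite{FYY26}, shorten products of resolvents by the Ward identity, and \cite{FYY26} gives a dynamical analysis of two-resolvent quantities that avoids long loops. Closest of all, Lai and Yang \cite{LY} use Schatten norms to close the flow at two resolvents for a two-dimensional block model. Lemma \ref{lemma:key} is an inequality of the same family. The bootstrap in \cite{LY} also tracks operator norms of resolvent blocks and spatial decay. Here we apply the inequality directly to the propagated matrices $A_{s},B_{s}$, and neither is needed.

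\section{Main results}
Let $\T_{N}=\Z/N\Z$, write $|x-y|_{N}$ for the periodic distance, and let $1\leq W\leq N$. The variance profile is $S=R^{2}$, where the entries of $R=S^{1/2}$ depend only on $|x-y|_{N}$ and satisfy
\begin{align}
0\leq R_{xy}\leq C_{0}W^{-1}\mathbf{1}[|x-y|_{N}\leq C_{0}W],\qquad\sum_{y}R_{xy}=1\label{eq:profile}
\end{align}
for a constant $C_{0}$. Then $S$ has the same properties, with range $2C_{0}W$, and its spectrum lies in $[0,1]$. This includes the setting of \cite{DY}, where $S$ and $S^{1/2}$ are obtained by sampling compactly supported densities on the scale $W$ and have entries of size $\OO(W^{-1})$.

Let $H$ be the centered Gaussian Hermitian matrix with $\E H_{xy}H_{uv}=S_{xy}\delta_{xv}\delta_{yu}$. For $z=E+i\eta$ with $\eta>0$, put $G=(H-z)^{-1}$. Let $m=m(z)$ be the Stieltjes transform of the semicircle law, that is, the solution of
\begin{align}
m+m^{-1}=-z,\qquad\mu:=\im m>0.\label{eq:m}
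\end{align}
Taking imaginary parts gives $|m|^{-2}=1+\eta/\mu$, so $|m|<1$. Solving the quadratic equation shows that $\mu$ is bounded away from zero when $|E|\leq2-\kappa$ and $\eta$ is bounded.

We write $a\lesssim b$ or $a=\OO(b)$ if $|a|\leq Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants depend only on $C_{0}$ and on the constants in \eqref{eq:setting} below, and $N$ is always large. For a matrix $X$, we denote by $\|X\|_{\max}$ the largest modulus of an entry, by $\|X\|$ the operator norm, and by $\|X\|_{p}=(\Tr|X|^{p})^{1/p}$ the Schatten norms. For vectors, $\|\cdot\|$ is the Euclidean norm.
\begin{defn}
An event holds \emph{with high probability} if, for every $D>0$, its complement has probability at most $N^{-D}$ for large $N$, uniformly in all indices and parameters. We write $X\prec Y$ or $X=\mathcal{O}(Y)$ if, for every $\varepsilon>0$, we have $|X|\leq N^{\varepsilon}Y$ with high probability.
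\end{defn}

\subsection{Quantum diffusion}
The $T$-matrix and the diffusion profile are
\begin{align*}
T_{ab}:=\sum_{x,y}R_{ax}|G_{xy}|^{2}R_{yb},\qquad\Theta:=\frac{|m|^{2}S}{1-|m|^{2}S}.
\end{align*}
\begin{theorem}\label{theorem:qd}
Fix $\kappa,\upsilon>0$, and suppose that
\begin{align}
|E|\leq2-\kappa,\qquad W\geq N^{5/7+\upsilon},\qquad W^{2}N^{-2}\lesssim\eta\lesssim1.\label{eq:setting}
\end{align}
Then, with high probability,
\begin{align*}
\|T-\Theta\|_{\max}\lesssim(\log N)^{3}\,W^{-2}\eta^{-\frac74}.
\end{align*}
\end{theorem}
\begin{rem}\label{rem:eta}
By \eqref{eq:setting}, we have $W\eta\gtrsim W^{3}N^{-2}\geq N^{1/7}$. Since $W^{-2}\eta^{-7/4}=(W\eta)^{-1/4}\cdot W^{-7/4}\eta^{-3/2}$, it follows that
\begin{align*}
\max_{x,y}|T_{xy}-\Theta_{xy}|\prec W^{-\frac74}\eta^{-\frac32}.
\end{align*}
The case $W\geq N^{8/11+\upsilon}$, $\eta\asymp W^{2}N^{-2}$ is the main theorem of \cite{DY}. It is covered because $5/7<8/11$.
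\end{rem}

\subsection{Local law and eigenvector delocalization}
As in \cite{DY}, quantum diffusion leads to an entrywise local law and to delocalization. Neither is used in the proof of Theorem \ref{theorem:qd}.
\begin{theorem}\label{theorem:locallaw}
Under \eqref{eq:setting}, we have $\max_{x,y}|G_{xy}-m\delta_{xy}|^{2}\prec W^{-1}\eta^{-1/2}$.
\end{theorem}
\begin{rem}\label{rem:smallerW}
In Sections \ref{section:flow}--\ref{section:gf}, the parameter $W$ is tied to the profile only by $\|R\|_{\max}\leq C_{0}W^{-1}$ and by the bound in Lemma \ref{lemma:theta}. Both remain true when $W$ is decreased. So both theorems hold for the same matrix $H$ if $W$ is replaced, in \eqref{eq:setting} and in the conclusions, by any $W'\leq W$.
\end{rem}
Let $\mathbf{u}_{\alpha}$ be orthonormal eigenvectors of $H$ with eigenvalues $\lambda_{\alpha}$, and let $P_{x,\ell}$ be the projection onto the sites $y$ with $|x-y|_{N}\geq\ell$. Following \cite{EKYY}, the bulk eigenvectors localized on the scale $\ell$ are those indexed by
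\begin{align*}
\mathcal{A}_{\varepsilon,\ell,\kappa}:=\Big\{\alpha:|\lambda_{\alpha}|\leq2-\kappa,\ \sum_{x}|\mathbf{u}_{\alpha}(x)|\,\|P_{x,\ell}\mathbf{u}_{\alpha}\|\leq\varepsilon\Big\}.
\end{align*}
\begin{corollary}\label{corollary:deloc}
Suppose that $W\geq N^{5/7+\upsilon}$, $\varepsilon\leq1/2$ and $1\leq\ell\leq N$. Then $|\mathcal{A}_{\varepsilon,\ell,\kappa}|\prec\ell+N^{1/2}$. In particular, $|\mathcal{A}_{\varepsilon,\ell,\kappa}|/N\prec N^{-c}$ if $\ell\leq N^{1-c}$ with $0<c\leq1/2$.
\end{corollary}
\begin{proof}
Put $W'=\min(W,N^{3/4})$ and $\eta=(W'/N)^{2}\leq N^{-1/2}$. By Theorem \ref{theorem:locallaw} and Remark \ref{rem:smallerW}, we have $|G_{xy}|^{2}\prec\delta_{xy}+(N\eta)^{-1}$ for $|E|\leq2-\kappa$. Choose $\OO(N/\ell)$ intervals $I\subset\T_{N}$ of length $\OO(\ell)$ such that every ball of radius $\ell$ lies in one of them.

If $\alpha\in\mathcal{A}_{\varepsilon,\ell,\kappa}$, then $\sum_{x}|\mathbf{u}_{\alpha}(x)|^{2}\|P_{x,\ell}\mathbf{u}_{\alpha}\|^{2}\leq1/4$. Hence $\|P_{x,\ell}\mathbf{u}_{\alpha}\|^{2}\leq1/4$ for some $x$, and $\|\mathbf{1}_{I}\mathbf{u}_{\alpha}\|^{2}\geq3/4$ for some $I$. On the other hand, with $p_{\alpha}=\eta|\lambda_{\alpha}-z|^{-2}$,
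\begin{align*}
\sum_{\alpha}p_{\alpha}^{2}\|\mathbf{1}_{I}\mathbf{u}_{\alpha}\|^{4}\leq\sum_{\alpha,\beta}p_{\alpha}p_{\beta}|\langle\mathbf{u}_{\alpha},\mathbf{1}_{I}\mathbf{u}_{\beta}\rangle|^{2}=\|\mathbf{1}_{I}(\im G)\mathbf{1}_{I}\|_{2}^{2}\leq\sum_{x,y\in I}|G_{xy}|^{2}\prec\ell+\frac{\ell^{2}}{N\eta}.
\end{align*}
If $|\lambda_{\alpha}-E|\leq\eta$, then $p_{\alpha}\geq(2\eta)^{-1}$. Summing over $I$, we find that $\mathcal{A}_{\varepsilon,\ell,\kappa}$ contains $\mathcal{O}(N\eta^{2}+\ell\eta)$ such indices. Now sum over $\OO(\eta^{-1})$ values of $E$.
\end{proof}

\subsection{Outline of the paper}
In Section \ref{section:flow} we introduce the flow and prove Theorem \ref{theorem:qd}, assuming a bound on the drift (Proposition \ref{prop:drift}). That bound is proved in Section \ref{section:drift}. Section \ref{section:gf} deduces Theorem \ref{theorem:locallaw}. Appendix \ref{section:aux} contains two deterministic estimates on $S$, one for each theorem.

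\section{The SDE flow}\label{section:flow}
From now on we assume \eqref{eq:setting} and write $K:=\log N$. Let $(H_{t})_{t\in[0,1]}$ be the Hermitian Brownian motion with $H_{0}=0$ and $d[H_{xy},H_{uv}]_{t}=S_{xy}\delta_{xv}\delta_{yu}dt$. We may take $H=H_{1}$. Define
\begin{align*}
w_{t}:=z+(1-t)m,\qquad G_{t}:=(H_{t}-w_{t})^{-1},\qquad(F_{t})_{xy}:=|(G_{t})_{xy}|^{2},\qquad T_{t}:=RF_{t}R.
\end{align*}
Then $G_{1}=G$, and $G_{0}=m\,\Id$ by \eqref{eq:m}. The imaginary part $\eta_{t}:=\im w_{t}=\eta+(1-t)\mu$ decreases at speed $\mu\asymp1$, and $N^{-4/7}\lesssim\eta_{t}\lesssim1$. We will use without comment that
\begin{align*}
\int_{0}^{t}\eta_{s}^{-1}ds\lesssim K,\qquad\int_{0}^{t}\eta_{s}^{-p}ds\lesssim\eta_{t}^{1-p}\quad\text{for fixed }p>1.
\end{align*}
Let $\Delta_{t}$ be the diagonal matrix with entries $(\Delta_{t})_{xx}=\sum_{y}S_{xy}(G_{t})_{yy}-m$, and set
\begin{align*}
dY_{t}:=dH_{t}-\Delta_{t}dt,\qquad\Lambda_{t}:=\max_{a}\Big|\sum_{x}R_{ax}(G_{t})_{xx}-m\Big|.
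\end{align*}
Since $S=R^{2}$ and $R$ is stochastic, we have $\|\Delta_{t}\|\leq\Lambda_{t}$.
\begin{lemma}\label{lemma:sde}
We have $dG_{t}=-G_{t}\,dY_{t}\,G_{t}$ and
\begin{align*}
d(T_{t})_{ab}=(T_{t}^{2})_{ab}\,dt-2\re\sum_{x,y}R_{ax}(G_{t}\,dY_{t}\,G_{t})_{xy}\overline{(G_{t})_{xy}}R_{yb}.
\end{align*}
\end{lemma}
\begin{proof}
We drop the subscript $t$. It\^o's formula gives $dG=-G\,dH\,G+G\,dH\,G\,dH\,G-mG^{2}dt$, and $dH\,G\,dH=(\Delta+m)dt$. This is the first equation. Next,
\begin{align*}
d[G_{xy},\overline{G_{xy}}]=\sum_{u,v}|G_{xu}|^{2}S_{uv}|G_{vy}|^{2}dt=(FSF)_{xy}dt.
\end{align*}
The second equation follows from the product rule and $RFSFR=T^{2}$.
\end{proof}
For $0\leq s\leq t\leq1$, consider the commuting symmetric matrices
\begin{align*}
Q_{t}:=|m|^{-2}-tS,\qquad\Theta_{t}:=SQ_{t}^{-1},\qquad U_{s,t}:=Q_{s}Q_{t}^{-1}=\Id+(t-s)\Theta_{t}.
\end{align*}
They satisfy $\Theta_{0}=T_{0}$, $\Theta_{1}=\Theta$, and
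\begin{align}
\partial_{t}\Theta_{t}=\Theta_{t}^{2},\qquad U_{s,t}\Theta_{s}=\Theta_{t}=-\partial_{s}U_{s,t}.\label{eq:algebra}
\end{align}
By the Neumann series and the identity $|m|^{-2}-t=\eta_{t}/\mu$, the matrix $\Theta_{t}$ has non-negative entries and row sums $\mu/\eta_{t}$. Hence $U_{s,t}$ has non-negative entries and row sums $\eta_{s}/\eta_{t}$, while $U_{s,t}^{-1}=\Id-(t-s)\Theta_{s}$ has absolute row sums at most $2$. For every matrix $M$, we conclude that
\begin{align}
\tfrac14\|M\|_{\max}\leq\|U_{s,t}MU_{s,t}\|_{\max}\leq(\eta_{s}/\eta_{t})^{2}\|M\|_{\max}.\label{eq:U}
\end{align}
Finally, Lemma \ref{lemma:theta} and $\eta_{t}\gtrsim W^{2}N^{-2}$ give
\begin{align}
\|\Theta_{t}\|_{\max}+(N\eta_{t})^{-1}\lesssim W^{-1}\eta_{t}^{-\frac12}.\label{eq:theta}
\end{align}
The error $\cE_{t}:=T_{t}-\Theta_{t}$ obeys the following Duhamel formula.
\begin{lemma}\label{lemma:duhamel}
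Fix $t\in[0,1]$ and $a,b\in\T_{N}$. For $s\leq t$, let $A_{s},B_{s}$ be the diagonal matrices with entries $(A_{s})_{xx}=(U_{s,t}R)_{ax}$ and $(B_{s})_{xx}=(U_{s,t}R)_{bx}$, and put $X^{t,ab}_{s}:=G_{s}B_{s}G_{s}^{\ast}A_{s}G_{s}$. Then, for all $r\leq t$,
\begin{align}
(U_{r,t}\cE_{r}U_{r,t})_{ab}=\int_{0}^{r}(U_{s,t}\cE_{s}^{2}U_{s,t})_{ab}\,ds-2\re\int_{0}^{r}\Tr[X^{t,ab}_{s}dY_{s}].\label{eq:duhamel}
\end{align}
\end{lemma}
\begin{proof}
We have $\cE_{0}=0$ and $T_{s}^{2}-\Theta_{s}^{2}=\Theta_{s}\cE_{s}+\cE_{s}\Theta_{s}+\cE_{s}^{2}$. When we differentiate $U_{s,t}\cE_{s}U_{s,t}$ in $s$, the terms linear in $\cE_{s}$ cancel by \eqref{eq:algebra}. The sum in Lemma \ref{lemma:sde} becomes $\Tr[A_{s}G_{s}\,dY_{s}\,G_{s}B_{s}G_{s}^{\ast}]=\Tr[X^{t,ab}_{s}dY_{s}]$.
\end{proof}
The next lemma is the only probabilistic estimate in the proof of Theorem \ref{theorem:qd}.
\begin{lemma}\label{lemma:noise}
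Fix $t\in[0,1]$, and let $(X_{s})_{s\leq t}$ be a continuous adapted matrix process with $\|X_{s}\|_{2}\leq N^{10}$. With high probability, for all $r\leq t$ simultaneously,
\begin{align*}
\Big|\int_{0}^{r}\Tr[X_{s}dY_{s}]\Big|\leq K\Big(N^{-4}+W^{-1}\int_{0}^{r}\|X_{s}\|_{2}^{2}\,ds\Big)^{\frac12}+\int_{0}^{r}\Lambda_{s}\|X_{s}\|_{1}\,ds.
\end{align*}
\end{lemma}
\begin{proof}
The drift is bounded using $|\Tr[X_{s}\Delta_{s}]|\leq\Lambda_{s}\|X_{s}\|_{1}$. Let $Z_{r}=\int_{0}^{r}\Tr[X_{s}dH_{s}]$, and let $V_{r}$ be the quantity in parentheses. Then
\begin{align*}
[\re Z]_{r}+[\im Z]_{r}=\int_{0}^{r}\sum_{x,y}S_{xy}|(X_{s})_{xy}|^{2}ds\leq C_{0}V_{r}.
\end{align*}
A real continuous martingale $M$ with $M_{0}=0$ satisfies $\pp(\exists r:|M_{r}|\geq x,\ [M]_{r}\leq v)\leq2e^{-x^{2}/(2v)}$ for all $x,v>0$ (see \cite[Chapter IV]{RY}). So, for each $v>0$, outside an event of probability $4e^{-cK^{2}}$ we have $|Z_{r}|\leq\frac12K\sqrt{v}$ whenever $V_{r}\leq v$. Take a union bound over the $\OO(K)$ powers of two $v\in[N^{-4},N^{21}]$. For each $r$, one of them lies in $[V_{r},2V_{r}]$.
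\end{proof}
The hypothesis $\|X_{s}\|_{2}\leq N^{10}$ holds in all our applications, because $\|G_{s}\|\leq\eta_{s}^{-1}\leq N$ and $\|A_{s}\|,\|B_{s}\|\leq\eta_{s}/\eta_{t}\leq N$.

\subsection{An inequality for three resolvents}
The following deterministic lemma bounds both norms that appear in Lemma \ref{lemma:noise}. It rests on the Ward identity $G_{s}G_{s}^{\ast}=G_{s}^{\ast}G_{s}=\eta_{s}^{-1}\im G_{s}$, where $\im M=(M-M^{\ast})/(2i)$.
\begin{lemma}\label{lemma:key}
Let $A,B$ be non-negative diagonal matrices. Suppose that $\|P^{1/2}G_{s}\widetilde{P}^{1/2}\|_{2}^{2}\leq L$ for all $P,\widetilde{P}\in\{A,B\}$. Then $X=G_{s}BG_{s}^{\ast}AG_{s}$ satisfies
\begin{align*}
\|X\|_{1}\leq\eta_{s}^{-1}L,\qquad\|X\|_{2}^{2}\leq\eta_{s}^{-4}\|A\|^{2}L.
\end{align*}
\end{lemma}
\begin{proof}
By the Ward identity and $\|\im M\|_{2}\leq\|M\|_{2}$,
\begin{align*}
\|G_{s}B^{\frac12}\|_{4}^{2}=\|B^{\frac12}G_{s}^{\ast}G_{s}B^{\frac12}\|_{2}=\eta_{s}^{-1}\|\im(B^{\frac12}G_{s}B^{\frac12})\|_{2}\leq\eta_{s}^{-1}L^{\frac12}.
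\end{align*}
In the same way, $\|A^{1/2}G_{s}\|_{4}^{2}\leq\eta_{s}^{-1}L^{1/2}$. H\"older's inequality for Schatten norms now gives
\begin{align*}
\|X\|_{1}&\leq\|G_{s}B^{\frac12}\|_{4}\,\|B^{\frac12}G_{s}^{\ast}A^{\frac12}\|_{2}\,\|A^{\frac12}G_{s}\|_{4}\leq\eta_{s}^{-1}L,\\
\|X\|_{2}&\leq\|G_{s}B^{\frac12}\|_{4}^{2}\,\|A\|\,\|G_{s}\|\leq\eta_{s}^{-2}\|A\|L^{\frac12}.\qedhere
\end{align*}
\end{proof}

\subsection{Stopping time construction}
We compare $\cE_{s}$ with $\rho_{s}:=W^{-2}\eta_{s}^{-7/4}$ by means of the stopping time
\begin{align*}
\tau:=\inf\big\{s\in[0,1]:\|\cE_{s}\|_{\max}\geq K^{4}\rho_{s}\big\}\wedge1.
\end{align*}
The exponent $5/7$ in \eqref{eq:setting} is chosen so that
\begin{align}
N\eta_{s}\rho_{s}=NW^{-2}\eta_{s}^{-\frac34}\lesssim N^{\frac52}W^{-\frac72}\leq N^{-\upsilon}\qquad\text{for all }s\in[0,1].\label{eq:small}
\end{align}
\begin{theorem}\label{theorem:stop}
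With high probability, $\|\cE_{\tau}\|_{\max}\lesssim K^{3}\rho_{\tau}$.
\end{theorem}
The proof has two ingredients. The first is Lemma \ref{lemma:key}, applied before time $\tau$.
\begin{lemma}\label{lemma:X}
For all $t\in[0,1]$, all $a,b\in\T_{N}$ and all $s\leq\tau\wedge t$, we have
\begin{align*}
\|X^{t,ab}_{s}\|_{1}\lesssim W^{-1}\eta_{t}^{-\frac32},\qquad\|X^{t,ab}_{s}\|_{2}^{2}\lesssim W^{-3}\eta_{s}^{-2}\eta_{t}^{-\frac52}.
\end{align*}
\end{lemma}
\begin{proof}
By the definition of $A_{s}$ and $B_{s}$,
\begin{align*}
\|A_{s}^{\frac12}G_{s}B_{s}^{\frac12}\|_{2}^{2}=\sum_{x,y}(U_{s,t}R)_{ax}(F_{s})_{xy}(U_{s,t}R)_{by}=(U_{s,t}T_{s}U_{s,t})_{ab}.
\end{align*}
The other three pairs give the entries $aa$, $ba$ and $bb$ of the same matrix. So Lemma \ref{lemma:key} applies with $L=\|U_{s,t}T_{s}U_{s,t}\|_{\max}$. By \eqref{eq:algebra}, we have $U_{s,t}T_{s}U_{s,t}=\Theta_{t}U_{s,t}+U_{s,t}\cE_{s}U_{s,t}$. Since $s\leq\tau$, \eqref{eq:small} gives $\|\cE_{s}\|_{\max}\leq(N\eta_{s})^{-1}$. Using \eqref{eq:U} and \eqref{eq:theta}, we get
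\begin{align*}
L\leq\frac{\eta_{s}}{\eta_{t}}\Big(\|\Theta_{t}\|_{\max}+\frac{1}{N\eta_{t}}\Big)\lesssim W^{-1}\eta_{s}\eta_{t}^{-\frac32}.
\end{align*}
Also, since $t-s\leq\eta_{s}/\mu$ and $\eta_{t}\leq\eta_{s}\lesssim1$,
\begin{align*}
\|A_{s}\|\leq\|R\|_{\max}+(t-s)\|\Theta_{t}\|_{\max}\lesssim W^{-1}\big(1+\eta_{s}\eta_{t}^{-\frac12}\big)\lesssim W^{-1}(\eta_{s}/\eta_{t})^{\frac12}.
\end{align*}
Insert these two bounds into Lemma \ref{lemma:key}.
\end{proof}
The second ingredient bounds the drift. Its proof, in Section \ref{section:drift}, involves neither $T_{t}$ nor $\tau$.
\begin{prop}\label{prop:drift}
With high probability, $\Lambda_{t}\lesssim K^{2}(W\eta_{t})^{-1}$ for all $t\in[0,1]$.
\end{prop}

\subsection{Proof of Theorems \ref{theorem:stop} and \ref{theorem:qd}}
\begin{proof}[Proof of Theorem \ref{theorem:stop}]
By a union bound, with high probability the conclusion of Lemma \ref{lemma:noise} holds for all the processes $X^{t,ab}$ with $t\in[0,1]\cap N^{-1}\Z$ and $a,b\in\T_{N}$, and the conclusion of Proposition \ref{prop:drift} holds too. We argue pathwise on this event.

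Let $t$ be the first point of $N^{-1}\Z$ with $t\geq\tau$. Then $\eta_{t}\leq\eta_{\tau}\leq\eta_{t}+N^{-1}\leq2\eta_{t}$, so $\rho_{t}\asymp\rho_{\tau}$. We estimate the two terms of \eqref{eq:duhamel} at $r=\tau$. For the first, use \eqref{eq:U}, the inequality $\|\cE_{s}^{2}\|_{\max}\leq N\|\cE_{s}\|_{\max}^{2}$, and then \eqref{eq:small}:
\begin{align*}
\int_{0}^{\tau}\|U_{s,t}\cE_{s}^{2}U_{s,t}\|_{\max}\,ds\leq K^{8}NW^{-4}\eta_{t}^{-2}\int_{0}^{t}\eta_{s}^{-\frac32}ds\lesssim K^{8}(N\eta_{t}\rho_{t})\rho_{t}\lesssim\rho_{t}.
\end{align*}
For the second, Lemmas \ref{lemma:noise} and \ref{lemma:X} and Proposition \ref{prop:drift} give
\begin{align*}
\Big|\int_{0}^{\tau}\Tr[X^{t,ab}_{s}dY_{s}]\Big|&\lesssim K\Big(N^{-4}+W^{-4}\eta_{t}^{-\frac52}\int_{0}^{t}\eta_{s}^{-2}ds\Big)^{\frac12}+K^{2}W^{-2}\eta_{t}^{-\frac32}\int_{0}^{t}\eta_{s}^{-1}ds\\
&\lesssim KW^{-2}\eta_{t}^{-\frac74}+K^{3}W^{-2}\eta_{t}^{-\frac32}\lesssim K^{3}\rho_{t}.
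\end{align*}
By \eqref{eq:U}, we conclude that $\|\cE_{\tau}\|_{\max}\leq4\|U_{\tau,t}\cE_{\tau}U_{\tau,t}\|_{\max}\lesssim K^{3}\rho_{\tau}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{theorem:qd}]
If $\tau<1$, then $\|\cE_{\tau}\|_{\max}=K^{4}\rho_{\tau}$ by continuity. For large $N$, this is incompatible with the bound in Theorem \ref{theorem:stop}. So, with high probability, $\tau=1$ and $\|T-\Theta\|_{\max}=\|\cE_{1}\|_{\max}\lesssim K^{3}W^{-2}\eta^{-7/4}$.
\end{proof}

\section{Bounds on the drift term}\label{section:drift}
We use the Gr\"onwall argument along characteristics that is familiar from mean-field models; see \cite{HL}.
\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $a\in\T_{N}$, let $P$ be the diagonal matrix with entries $P_{xx}=R_{ax}$, and put $X_{s}=G_{s}PG_{s}$. By Lemma \ref{lemma:sde},
\begin{align*}
\sum_{x}R_{ax}(G_{t})_{xx}-m=-\int_{0}^{t}\Tr[X_{s}dY_{s}].
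\end{align*}
We have $\|X_{s}\|\leq C_{0}W^{-1}\eta_{s}^{-2}$, and the Ward identity gives
\begin{align*}
\|X_{s}\|_{1}\leq\|G_{s}P^{\frac12}\|_{2}\|P^{\frac12}G_{s}\|_{2}=\eta_{s}^{-1}\im\Tr[PG_{s}]\leq\eta_{s}^{-1}(\mu+\Lambda_{s}).
\end{align*}
Let $\sigma:=\inf\{s:\Lambda_{s}\geq K^{-1}\}\wedge1$ and $\beta_{s}:=\eta_{s}^{-1}(\mu+K^{-1})$. For $s\leq\sigma$, we get $\|X_{s}\|_{1}\leq\beta_{s}$ and $\|X_{s}\|_{2}^{2}\leq\|X_{s}\|\|X_{s}\|_{1}\lesssim W^{-1}\eta_{s}^{-3}$. By Lemma \ref{lemma:noise} and a union bound over $a$, with high probability,
\begin{align*}
\Lambda_{t}\leq\frac{CK}{W\eta_{t}}+\int_{0}^{t}\beta_{s}\Lambda_{s}\,ds\qquad\text{for all }t\leq\sigma.
\end{align*}
Since $\partial_{s}\eta_{s}=-\mu$ and $\eta_{s}/\eta_{t}\leq N=e^{K}$, we have $\exp(\int_{s}^{t}\beta_{r}dr)=(\eta_{s}/\eta_{t})^{1+1/(\mu K)}\lesssim\eta_{s}/\eta_{t}$. Gr\"onwall's inequality then yields, for $t\leq\sigma$,
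\begin{align*}
\Lambda_{t}\lesssim\frac{K}{W\eta_{t}}+\int_{0}^{t}\frac{K}{W\eta_{s}}\cdot\frac{1}{\eta_{s}}\cdot\frac{\eta_{s}}{\eta_{t}}\,ds\lesssim\frac{K^{2}}{W\eta_{t}}.
\end{align*}
As $W\eta\gtrsim N^{1/7}$, this gives $\Lambda_{\sigma}<K^{-1}$. Hence $\sigma=1$ by continuity.
\end{proof}

\section{Basic Green's function estimates}\label{section:gf}
We turn to Theorem \ref{theorem:locallaw}. Put $\Psi_{t}:=\|G_{t}-m\,\Id\|_{\max}$. The flow gives a weak bound at once.
\begin{lemma}\label{lemma:weak}
With high probability, $\Psi_{1}\leq N^{-1/15}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:sde}, we have $(G_{t})_{xy}-m\delta_{xy}=-\int_{0}^{t}\Tr[X_{s}dY_{s}]$ with $X_{s}=G_{s}e_{y}e_{x}^{\ast}G_{s}$, where $e_{x},e_{y}$ are coordinate vectors. This matrix has rank one. So, as long as $\Psi_{s}\leq1$, the Ward identity gives $\|X_{s}\|_{1}=\|X_{s}\|_{2}=\|G_{s}e_{y}\|\|G_{s}^{\ast}e_{x}\|\leq2\eta_{s}^{-1}$. By Lemma \ref{lemma:noise} and Proposition \ref{prop:drift}, with high probability,
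\begin{align*}
\Psi_{t}\lesssim K(W\eta_{t})^{-\frac12}+K^{2}(W\eta_{t})^{-1}\lesssim KN^{-\frac1{14}}
\end{align*}
up to the first time that $\Psi_{t}=1$. By continuity, there is no such time in $[0,1]$.
\end{proof}
We improve this bound by the usual Schur complement argument, as in \cite{EKYY,YY21,DY}. Let $G^{(x)}$ be the resolvent of $H$ with row and column $x$ removed. For $k,l,y\neq x$, and with sums running over indices other than $x$, the standard resolvent identities (see \cite{EY}) read
\begin{gather}
G^{(x)}_{kl}=G_{kl}-\frac{G_{kx}G_{xl}}{G_{xx}},\qquad\frac{1}{G_{xx}}=H_{xx}-z-\sum_{k,l}H_{xk}G^{(x)}_{kl}H_{lx},\label{eq:schur1}\\
G_{xy}=-G_{xx}\sum_{k}H_{xk}G^{(x)}_{ky},\qquad G_{yx}=-G_{xx}\sum_{k}G^{(x)}_{yk}H_{kx}.\label{eq:schur2}
\end{gather}
For coefficients $b$ independent of row $x$ of $H$, we also have
\begin{align}
\Big|\sum_{k}H_{xk}b_{k}\Big|^{2}\prec\sum_{k}S_{xk}|b_{k}|^{2},\qquad\Big|\sum_{k,l}H_{xk}b_{kl}H_{lx}-\sum_{k}S_{xk}b_{kk}\Big|^{2}\prec\sum_{k,l}S_{xk}|b_{kl}|^{2}S_{lx}.\label{eq:lde}
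\end{align}
Indeed, each right side is the conditional expectation of the left side, and the $L^{p}$ norm of a polynomial of degree at most two in Gaussian variables is at most $C_{p}$ times its $L^{2}$ norm.
\begin{proof}[Proof of Theorem \ref{theorem:locallaw}]
Write $\Psi=\Psi_{1}$, $F=F_{1}$ and $\Phi=W^{-1/2}\eta^{-1/4}$. Theorem \ref{theorem:qd}, \eqref{eq:theta} and \eqref{eq:small} give $\|T\|_{\max}\prec\Phi^{2}$. Since $SFS=RTR$, we obtain $\|SFS\|_{\max}+\|S\|_{\max}\prec\Phi^{2}$. By Lemma \ref{lemma:weak} and \eqref{eq:schur1}, with high probability $|G_{xx}|\asymp1$ and $G^{(x)}_{kl}=G_{kl}+\OO(\Psi^{2})$.

For $x\neq y$, \eqref{eq:schur2} and \eqref{eq:lde} give $F_{xy}\prec(SF)_{xy}+\Psi^{4}$ and $F_{xy}\prec(FS)_{xy}+\Psi^{4}$. Apply the second bound to the terms $k\neq y$ of $(SF)_{xy}=\sum_{k}S_{xk}F_{ky}$. This yields
\begin{align*}
|G_{xy}|^{2}\prec(SFS)_{xy}+S_{xy}+\Psi^{4}\prec\Phi^{2}+\Psi^{4}.
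\end{align*}
For the diagonal, put $v_{x}=G_{xx}-m$. By \eqref{eq:schur1}, \eqref{eq:lde} and $|H_{xx}|\prec\Phi$,
\begin{align*}
G_{xx}^{-1}=-z-\sum_{k}S_{xk}G_{kk}+\mathcal{O}(\Phi+\Psi^{2})=m^{-1}-(Sv)_{x}+\mathcal{O}(\Phi+\Psi^{2}).
\end{align*}
The left side equals $m^{-1}-m^{-2}v_{x}+\mathcal{O}(\Psi^{2})$. So the entries of $(\Id-m^{2}S)v$ are $\mathcal{O}(\Phi+\Psi^{2})$, and by Lemma \ref{lemma:stability} the same holds for $v$. Altogether, $\Psi\prec\Phi+\Psi^{2}$. Lemma \ref{lemma:weak} lets us absorb the last term, so $\Psi\prec\Phi$.
\end{proof}

\appendix
\section{Auxiliary diffusion estimates}\label{section:aux}
The first estimate is the classical bound on the Green's function of a one-dimensional random walk (compare \cite{EKYY,DY}). We derive it from a discrete Sobolev inequality, which requires no regularity of the profile.
\begin{lemma}\label{lemma:theta}
For all $t\in[0,1]$, we have $\|\Theta_{t}\|_{\max}\lesssim W^{-1}\eta_{t}^{-1/2}+(N\eta_{t})^{-1}$.
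\end{lemma}
\begin{proof}
Let $J$ be the set of $j\in\T_{N}$ with $W/(8C_{0})\leq|j|_{N}\leq2C_{0}W$. Since $S_{0j}\leq C_{0}W^{-1}$, we have $\sum_{j\in J}S_{0j}\geq1/2$. Fix $j\in J$, a site $a$, and a real function $\phi$ on $\T_{N}$, and put $n=\lceil N/W\rceil$. Telescoping from $x$ to $x+kj$ and averaging over $0\leq k<n$ gives
\begin{align*}
\phi(x)^{2}\leq\sum_{k=0}^{n-1}h(x+kj),\qquad h(y):=n^{-1}\phi(y)^{2}+|\phi(y+j)^{2}-\phi(y)^{2}|.
\end{align*}
For any $y$, the progression $(y-kj)_{0\leq k<n}$ has step $\asymp W$ and winds $\OO(1)$ times around the torus. It therefore has $\OO(1)$ terms within distance $C_{0}W$ of $a$, and \eqref{eq:profile} gives $\sum_{k}R_{a,y-kj}\lesssim W^{-1}$. By the Cauchy--Schwarz inequality,
\begin{align*}
(R\phi)(a)^{2}\leq\sum_{x}R_{ax}\phi(x)^{2}\lesssim W^{-1}\sum_{y}h(y)\lesssim N^{-1}\|\phi\|^{2}+W^{-1}\|\phi\|\,\|\phi(\cdot+j)-\phi\|.
\end{align*}
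Average over $j\in J$ with weights $S_{0j}$, and use $\sum_{j}S_{0j}\|\phi(\cdot+j)-\phi\|^{2}=2\langle\phi,(\Id-S)\phi\rangle$. As quadratic forms, $Q_{t}\geq\eta_{t}/\mu$ and $Q_{t}\geq\Id-S$. Thus
\begin{align*}
(R\phi)(a)^{2}\lesssim N^{-1}\|\phi\|^{2}+W^{-1}\|\phi\|\langle\phi,(\Id-S)\phi\rangle^{\frac12}\lesssim\big((N\eta_{t})^{-1}+W^{-1}\eta_{t}^{-\frac12}\big)\langle\phi,Q_{t}\phi\rangle.
\end{align*}
For $\phi=Q_{t}^{-1}Re_{a}$, both $(R\phi)(a)$ and $\langle\phi,Q_{t}\phi\rangle$ equal $(\Theta_{t})_{aa}$. This proves the bound on the diagonal, which suffices because $\Theta_{t}$ is positive semidefinite.
\end{proof}
The second estimate is needed only for Theorem \ref{theorem:locallaw}. Its proof follows an argument of Erd\H{o}s, Yau and Yin \cite{EYY}.
\begin{lemma}\label{lemma:stability}
We have $\|(\Id-m^{2}S)^{-1}\|_{\ell^{\infty}\to\ell^{\infty}}\lesssim\log N$.
\end{lemma}
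\begin{proof}
Let $M=\frac12(\Id+m^{2}S)$. This matrix is normal, and its eigenvalues lie on the segment from $\frac12$ to $\frac12(1+m^{2})$. Since $|1-m^{2}|=|1-m||1+m|\geq\mu^{2}$, the parallelogram law gives $|1+m^{2}|^{2}\leq4-\mu^{4}$. Hence $\|M\|\leq1-c$ for a constant $c>0$. Also $\|M\|_{\ell^{\infty}\to\ell^{\infty}}\leq1$, so $\|M^{k}\|_{\ell^{\infty}\to\ell^{\infty}}\leq\min\{1,N^{1/2}(1-c)^{k}\}$. Now sum the series $(\Id-m^{2}S)^{-1}=\frac12\sum_{k\geq0}M^{k}$.
\end{proof}

\end{document}
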